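\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{tikz-cd}
\usepackage{hyperref}

\newcommand{\bal}{\boldsymbol{\mathit{ba}\ell}}
\newcommand{\mbal}{\boldsymbol{\mathit{mba}\ell}}
\newcommand{\mubal}{\boldsymbol{\mathit{muba}\ell}}
\newcommand{\KHaus}{\mathsf{KHaus}}
\newcommand{\KHF}{\mathsf{KHF}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{convention}[theorem]{Convention}
\newtheorem{remark}[theorem]{Remark}

\title[A short proof of modal Gelfand duality]{A Short Proof of the Duality for Modal Operators on Rings of Continuous Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{03B45; 54C30; 06F25; 06E25}
\keywords{Gelfand duality, modal operator, $\ell$-algebra, compact Hausdorff space, continuous relation}

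\begin{document}

\begin{abstract}
Bezhanishvili, Carai, and Morandi extended Gelfand duality to compact Hausdorff spaces that carry a continuous relation. They proved that the category $\KHF$ of these structures is dually adjoint to the category $\mbal$ of modal bounded archimedean $\ell$-algebras, and dually equivalent to the reflective subcategory $\mubal$ of uniformly complete ones.

We give a short proof of this theorem that assumes only Gelfand duality and Urysohn's lemma. Its one substantial step is a covering argument of a few lines, which shows that at each point of the Yosida space a modal operator takes the minimum over a closed set. The continuity of the dual relation and the correspondence between morphisms are read off from this formula. The proof also shows that one of the five axioms for a modal operator follows from the others.
\end{abstract}

\maketitle

\section{Introduction}

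Stone duality represents a boolean algebra by the clopen subsets of a zero-dimensional compact Hausdorff space. A modal operator on the algebra corresponds to a continuous relation on the space, and this gives the duality between modal algebras and descriptive frames \cite{JT51,Esa74,Gol76}. Gelfand duality reaches all compact Hausdorff spaces by using real-valued functions in place of clopen sets. Bezhanishvili, Carai, and Morandi \cite{BCM22a} found a common extension of the two. They axiomatized modal operators on bounded archimedean $\ell$-algebras, and proved that the resulting category $\mbal$ is dually adjoint to the category $\KHF$ of compact Hausdorff spaces with a continuous relation. On uniformly complete algebras the adjunction is a dual equivalence \cite[Thm.~5.3]{BCM22a}.

We know of two proofs. In the original one, most of the effort goes into showing that the relation $R_\Box$ dual to a modal operator $\Box$ is continuous. This rests on an existence statement for maximal $\ell$-ideals \cite[Prop.~4.8]{BCM22a}, obtained from closures of cozero sets, a divisibility property of continuous functions, and approximation in the uniform completion. The three clauses in the definition of continuity then receive separate arguments. Esakia's lemma is needed for one of them, and again for morphisms. Only afterwards is $\Box$ recovered from $R_\Box$. The second proof \cite{BCM22b}, by the same authors, builds an endofunctor from free algebras over weighted sets, shows that it is dual to the Vietoris functor, and passes to algebras and coalgebras.

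Our aim is a proof that needs none of these tools. We reverse the original order and begin with the formula
\[
(\Box a)(x)=\min\{a(y)\mid xR_\Box y\},\tag{$*$}
\]
where an empty minimum is read as $1$. It comes from a single use of compactness, carried out inside the given algebra, complete or not (Lemma~\ref{lem:main}). The rest follows because minima of functions detect which closed and open sets a given closed set meets (Lemma~\ref{lem:meets}). We take the definitions from \cite{BCM22a}, so that the categories and functors are the same, but we use no result of \cite{BCM22a} or \cite{BCM22b}.

The ingredients have a history. Closed sets were encoded as functionals by Shapiro \cite{Sha92} and Radul \cite{Rad97}, and Hofmann and Nora \cite{HN18} developed this into a duality theory for continuous relations based on $[0,1]$-valued functions. For the full ring $C(X)$, Lemma~\ref{lem:main} amounts to the positively homogeneous case of the representation of min-plus linear functionals in idempotent analysis \cite[Ch.~1]{KM97}. In many-valued modal logic, formulas such as $(*)$ are known as truth lemmas; see Hansoul and Teheux \cite{HT13} for MV-algebras and Jankovec and Poiger \cite{JP26} for abelian $\ell$-groups. The latter also describe the canonical relation by the inequalities $(\Box a)(x)\le a(y)$, as we do in Lemma~\ref{lem:main}. Their axioms include superadditivity and $\Box(a\vee0)=\Box a\vee0$, neither of which we use. Our covering argument is modeled on the proof of the lattice version of the Stone--Weierstrass theorem \cite{Kak41,Sto48}. What we contribute is the observation that this argument applies directly to the axioms of \cite{BCM22a}, and that the whole duality then follows with very little further work.

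\section{Gelfand duality}

In this section we fix notation and state the form of Gelfand duality that we assume. It goes back to \cite{GN43,Sto40}; a detailed account is in \cite{BMO13}.

\begin{definition}
An \emph{$\ell$-algebra} is a commutative unital $\mathbb R$-algebra $A$ with a translation-invariant lattice order whose positive cone is closed under products and nonnegative scalar multiples. We write $\lambda$ for $\lambda\cdot1$ and $a^+$ for $a\vee0$. We say that $A$ is \emph{bounded} if each element lies below some $n\in\mathbb N$, and \emph{archimedean} if $na\le b$ for all $n\in\mathbb N$ forces $a\le0$. The $\ell$-algebras with both properties, together with the unital $\ell$-algebra homomorphisms, form the category $\bal$. An object of $\bal$ is \emph{uniformly complete} if it is complete in the norm $\|a\|=\inf\{\lambda\ge0\mid -\lambda\le a\le\lambda\}$.
\end{definition}

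Let $\KHaus$ denote the category of compact Hausdorff spaces and continuous maps. A space $X\in\KHaus$ gives the uniformly complete algebra $C(X)$ of continuous real-valued functions, and a continuous map $\varphi$ gives the homomorphism $\varphi^*(f)=f\circ\varphi$. In the other direction, the \emph{Yosida space} $Y_A$ of $A\in\bal$ consists of the maximal $\ell$-ideals of $A$ (an $\ell$-ideal being an ideal that is a convex sublattice), with the hull-kernel topology. A morphism $\alpha$ gives the map $\alpha_*=\alpha^{-1}$. For $a\in A$ and $x\in Y_A$ there is exactly one real number $\lambda$ with $a-\lambda\in x$, and we denote it by $\zeta_A(a)(x)$. For $x\in X$ we put $\varepsilon_X(x)=\{f\in C(X)\mid f(x)=0\}$.

\begin{theorem}[Gelfand duality]\label{thm:gelfand}
The assignments $X\mapsto C(X)$ and $A\mapsto Y_A$ are contravariant functors between $\KHaus$ and $\bal$. They form a dual adjunction with units $\zeta_A:A\to C(Y_A)$ and $\varepsilon_X:X\to Y_{C(X)}$. Each $\varepsilon_X$ is a homeomorphism. Each $\zeta_A$ is one-to-one with uniformly dense image, and it is an isomorphism iff $A$ is uniformly complete.
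\end{theorem}

\begin{convention}\label{conv}
By a \emph{dense subalgebra} of $C(X)$ we mean a uniformly dense $\ell$-subalgebra containing the constants. We use $\zeta_A$ to regard $A\in\bal$ as a dense subalgebra of $C(Y_A)$. Then $a\in x$ means $a(x)=0$, and the naturality of $\zeta$ says that $\alpha(a)=a\circ\alpha_*$ for each morphism $\alpha:A\to B$ and each $a\in A$.
\end{convention}

\begin{lemma}\label{lem:urysohn}
Let $F,G$ be disjoint closed subsets of $X\in\KHaus$. Each dense subalgebra $A$ of $C(X)$ contains some $a\ge0$ that is $1$ on $F$ and $0$ on $G$.
\end{lemma}

\begin{proof}
Urysohn's lemma gives $f\in C(X)$ that is $2$ on $F$ and $-1$ on $G$. Choose $b\in A$ with $\|b-f\|\le1$ and take $a=b^+\wedge1$.
\end{proof}

\section{Modal operators from continuous relations}

In this section we introduce the two categories of the duality and construct the functor from $\KHF$ to $\mbal$. For a binary relation $R$ we write $R[x]=\{y\mid xRy\}$ and $R^{-1}[U]=\{x\mid R[x]\cap U\ne\varnothing\}$.

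\begin{definition}[\cite{BBH15,BCM22a}]
A relation $R$ on $X\in\KHaus$ is \emph{continuous} if every $R[x]$ is closed and $R^{-1}$ takes closed sets to closed sets and open sets to open sets. The pair $(X,R)$ is then a \emph{compact Hausdorff frame}. A map $\varphi:(X,R)\to(Y,S)$ is a \emph{bounded morphism} if $\varphi(R[x])=S[\varphi(x)]$ for all $x\in X$. These frames and the continuous bounded morphisms between them form the category $\KHF$.
\end{definition}

\begin{definition}[{\cite[Def.~3.10]{BCM22a}}]
A \emph{modal operator} on $A\in\bal$ is a map $\Box:A\to A$ such that, for all $a,b\in A$ and $\lambda\in\mathbb R$,
\begin{enumerate}
\item[(M1)] $\Box(a\wedge b)=\Box a\wedge\Box b$;
\item[(M2)] $\Box\lambda=\lambda+(1-\lambda)\Box0$;
\item[(M3)] $\Box(a^+)=(\Box a)^+$;
\item[(M4)] $\Box(a+\lambda)=\Box a+\Box\lambda-\Box0$;
\item[(M5)] $\Box(\lambda a)=(\Box\lambda)(\Box a)$ when $\lambda\ge0$.
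\end{enumerate}
The pairs $(A,\Box)$ and the $\bal$-morphisms commuting with $\Box$ form the category $\mbal$. Those pairs in which $A$ is uniformly complete form the full subcategory $\mubal$.
\end{definition}

For a closed subset $F$ of $X\in\KHaus$ and $f\in C(X)$, put
\[
m_F(f)=\begin{cases}\min\{f(y)\mid y\in F\}&\text{if }F\ne\varnothing,\\ 1&\text{if }F=\varnothing.\end{cases}
\]
For a compact Hausdorff frame $(X,R)$, put $(\Box_Rf)(x)=m_{R[x]}(f)$. The next lemma is \cite[Lems.~3.7 and~3.8]{BCM22a}, with a condensed verification.

\begin{lemma}\label{lem:sound}
If $(X,R)\in\KHF$, then $(C(X),\Box_R)\in\mubal$.
\end{lemma}

\begin{proof}
The set $D=R^{-1}[X]$ is clopen, and $\Box_Rf$ equals $1$ outside it. For each $\lambda\in\mathbb R$,
\begin{align*}
\{x\in D\mid(\Box_Rf)(x)<\lambda\}&=R^{-1}[\{y\mid f(y)<\lambda\}]\quad\text{is open,}\\
\{x\in D\mid(\Box_Rf)(x)\le\lambda\}&=R^{-1}[\{y\mid f(y)\le\lambda\}]\quad\text{is closed.}
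\end{align*}
Hence $\Box_Rf$ is continuous.

We check the axioms at a point $x$, with $F=R[x]$. If $F=\varnothing$, every term beginning with $\Box$ has the value $1$, and all five identities hold. If $F\ne\varnothing$, then $m_F$ preserves binary meets, which is (M1). Also $m_F(h\circ f)=h(m_F(f))$ for each nondecreasing continuous $h:\mathbb R\to\mathbb R$. Constant $h$ gives $m_F(\lambda)=\lambda$ and hence (M2). The choices $h(t)=t^+$, $t+\lambda$, and $\lambda t$ then give (M3), (M4), and (M5).
\end{proof}

\begin{lemma}\label{lem:meets}
Let $X\in\KHaus$, let $A$ be a dense subalgebra of $C(X)$, and let $F\subseteq X$ be closed.
\begin{enumerate}
\item $F$ meets a closed set $G$ iff $m_F(a)=0$ for all $0\le a\in A$ that vanish on $G$.
\item $F$ meets an open set $U$ iff $m_F(a)<1$ for some $a\in A$ that is $1$ outside $U$.
\end{enumerate}
In particular, $F$ is determined by the restriction of $m_F$ to $A$, since
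\begin{equation}\label{eq:point}
y\in F\quad\text{iff}\quad m_F(a)=0\text{ for all }0\le a\in A\text{ with }a(y)=0.
\end{equation}
\end{lemma}

\begin{proof}
Note that $m_F(a)=1$ whenever $a$ is $1$ on $F$, even if $F$ is empty.

(1). If $F$ meets $G$, then each such $a$ has minimum $0$ on $F$. If not, Lemma~\ref{lem:urysohn} gives such an $a$ with $m_F(a)=1$.

(2). If $y\in F\cap U$, then Lemma~\ref{lem:urysohn} gives $a$ that is $1$ outside $U$ and $0$ at $y$, so $m_F(a)<1$. If $F$ misses $U$, then each such $a$ has $m_F(a)=1$.

Finally, \eqref{eq:point} is (1) for $G=\{y\}$.
\end{proof}

\begin{lemma}\label{lem:maps}
Let $(X,R),(Y,S)\in\KHF$ and let $A$ be a dense subalgebra of $C(Y)$. A continuous map $\varphi:X\to Y$ is a bounded morphism iff $\Box_R(a\circ\varphi)=(\Box_Sa)\circ\varphi$ for all $a\in A$.
\end{lemma}

\begin{proof}
At $x\in X$ the two sides take the values $m_{\varphi(R[x])}(a)$ and $m_{S[\varphi(x)]}(a)$, where both sets are closed. By \eqref{eq:point}, these values agree for all $a\in A$ iff the two sets coincide.
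\end{proof}

Lemma~\ref{lem:sound} and Lemma~\ref{lem:maps} with $A=C(Y)$ give the first functor.

\begin{theorem}\label{thm:upper}
Setting $(X,R)^*=(C(X),\Box_R)$ and sending $\varphi$ to $\varphi^*$ defines a contravariant functor $(-)^*:\KHF\to\mbal$ with values in $\mubal$.
\end{theorem}

\section{Continuous relations from modal operators}

In this section we prove $(*)$ and deduce that the Yosida space of a modal algebra in $\mbal$ is a compact Hausdorff frame. The following lemma is the heart of the proof.

\begin{lemma}\label{lem:main}
Let $X\in\KHaus$ be nonempty and let $A$ be an $\ell$-subalgebra of $C(X)$ containing the constants. Suppose that $\mu:A\to\mathbb R$ satisfies
\begin{equation}\label{eq:mu}
\mu(a\wedge b)=\min\{\mu(a),\mu(b)\}\quad\text{and}\quad\mu(\lambda a+\kappa)=\lambda\mu(a)+\kappa
\end{equation}
for all $a,b\in A$, $\lambda\ge0$, and $\kappa\in\mathbb R$. Then the closed set
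\[
F=\{y\in X\mid\mu(b)\le b(y)\text{ for all }b\in A\}
\]
is nonempty, and $\mu(a)=m_F(a)$ for all $a\in A$.
\end{lemma}

\begin{proof}
Let $a\in A$. Since $a\ge\mu(a)$ on $F$, it suffices to find, for each $\kappa>\mu(a)$, a point of $F$ at which $a\le\kappa$. Suppose instead that $a>\kappa$ on $F$. Then for each $y\in X$ there is $b_y\in A$ with
\[
\mu(b_y)=\kappa\quad\text{and}\quad b_y(y)<a(y).
\]
Indeed, if $y\in F$, take $b_y=\kappa$. If $y\notin F$, choose $b$ with $b(y)<\mu(b)$ and take $b_y=n(b-\mu(b))+\kappa$ with $n$ large.

The open sets $\{z\mid b_y(z)<a(z)\}$ cover $X$, so finitely many of them do. The meet $c$ of the corresponding $b_y$ satisfies $c\le a$ and $\mu(c)=\kappa$. Thus $\kappa=\mu(c\wedge a)\le\mu(a)$, a contradiction.
\end{proof}

\begin{definition}[{\cite[Def.~4.1]{BCM22a}}]
For $(A,\Box)\in\mbal$ and $x,y\in Y_A$, we write $xR_\Box y$ if $\Box a\in x$ whenever $0\le a\in y$.
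\end{definition}

\begin{theorem}\label{thm:rep}
If $(A,\Box)\in\mbal$, then $(Y_A,R_\Box)\in\KHF$ and $\Box a=\Box_{R_\Box}a$ for all $a\in A$.
\end{theorem}

\begin{proof}
Fix $x\in Y_A$ and put $\mu(a)=(\Box a)(x)$. By (M5) with $\lambda=0$, we have $\mu(0)=\mu(0)\mu(a)$ for all $a$. So if $\mu(0)\ne0$, then $\mu$ is constantly $1$ and agrees with $m_\varnothing$. If $\mu(0)=0$, then (M2) gives $\mu(\lambda)=\lambda$ for all $\lambda$. In this case (M1), (M4), and (M5) give \eqref{eq:mu}, and Lemma~\ref{lem:main} applies. Either way, $\mu$ agrees on $A$ with $m_F$ for some closed $F\subseteq Y_A$.

The right side of \eqref{eq:point} is now the definition of $xR_\Box y$, so $F=R_\Box[x]$. Therefore $R_\Box[x]$ is closed and $(\Box a)(x)=m_{R_\Box[x]}(a)$. For $G$ closed and $U$ open, Lemma~\ref{lem:meets} then yields
\begin{align*}
R_\Box^{-1}[G]&=\bigcap\big\{\{x\mid(\Box a)(x)=0\}\ \big|\ 0\le a\in A,\ a=0\text{ on }G\big\},\\
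R_\Box^{-1}[U]&=\bigcup\big\{\{x\mid(\Box a)(x)<1\}\ \big|\ a\in A,\ a=1\text{ outside }U\big\}.
\end{align*}
Each $\Box a$ belongs to $A$ and so is continuous. Hence the first set is closed and the second is open.
\end{proof}

\begin{theorem}\label{thm:lower}
Setting $(A,\Box)_*=(Y_A,R_\Box)$ and sending $\alpha$ to $\alpha_*$ defines a contravariant functor $(-)_*:\mbal\to\KHF$.
\end{theorem}

\begin{proof}
Let $\alpha:(A,\Box)\to(B,\Box)$ be a morphism, and let $S$ and $R$ be the relations on $Y_A$ and $Y_B$, respectively. By Convention~\ref{conv} and Theorem~\ref{thm:rep}, each $a\in A$ satisfies
\[
\Box_R(a\circ\alpha_*)=\Box\alpha(a)=\alpha(\Box a)=(\Box_Sa)\circ\alpha_*.
\]
So $\alpha_*$ is a bounded morphism by Lemma~\ref{lem:maps}. Continuity of $\alpha_*$ and the functor laws are part of Theorem~\ref{thm:gelfand}.
\end{proof}

\section{Duality}

It remains to see that the units of Gelfand duality respect the added structure.

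\begin{theorem}[{\cite[Thm.~5.3]{BCM22a}}]\label{thm:duality}
The functors $(-)_*$ and $(-)^*$ form a dual adjunction between $\mbal$ and $\KHF$. The subcategory $\mubal$ is reflective in $\mbal$, and the adjunction restricts to a dual equivalence between $\mubal$ and $\KHF$.
\[
\begin{tikzcd}[column sep=4pc]
\mubal \arrow[r, hookrightarrow] & \mbal \arrow[r, shift left=.7ex, "(-)_*"] & \KHF \arrow[l, shift left=.7ex, "(-)^*"]
\end{tikzcd}
\]
\end{theorem}

\begin{proof}
Theorem~\ref{thm:rep} says that $\zeta_A$ commutes with the modal operators. For $(X,R)\in\KHF$, applying \eqref{eq:point} to $A=C(X)$ and $F=R[x]$ shows that $xRy$ iff $\varepsilon_X(x)\,R_{\Box_R}\,\varepsilon_X(y)$. So the homeomorphism $\varepsilon_X$ is an isomorphism in $\KHF$. Naturality and the triangle identities are equations between the underlying maps, and they hold by Theorem~\ref{thm:gelfand}. This proves the dual adjunction.

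If $(B,\Box)\in\mubal$, then $\zeta_B$ is bijective and hence an isomorphism in $\mbal$. Since $(-)^*$ takes values in $\mubal$, the dual equivalence follows. Moreover, each morphism $\alpha:(A,\Box)\to(B,\Box)$ factors through $\zeta_A$ by way of the $\mbal$-morphism $\zeta_B^{-1}\circ(\alpha_*)^*$. The factorization is unique because $\zeta_A$ has dense image and $\bal$-morphisms do not increase norms. Thus $\mubal$ is reflective.
\end{proof}

\begin{corollary}
Axiom \textup{(M3)} follows from \textup{(M1)}, \textup{(M2)}, \textup{(M4)}, and \textup{(M5)}.
\end{corollary}

\begin{proof}
The proof of Theorem~\ref{thm:rep} uses only these four axioms. A map satisfying them is therefore the restriction of $\Box_{R_\Box}$ to $A$, and it satisfies (M3) by Lemma~\ref{lem:sound}.
\end{proof}

\section{Concluding Remarks}

We close with two comments on how the argument relates to \cite{BCM22a}.

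\begin{remark}
\begin{enumerate}
\item[]
\item The key step of the original proof \cite[Prop.~4.8]{BCM22a} is that if $a\ge0$ and $\Box a\in x$, then $a\in y$ for some $y\in R_\Box[x]$. Here it is a consequence of $(*)$: since $(\Box a)(x)=0\neq1$, the set $R_\Box[x]$ is nonempty, and we take for $y$ a point where $a$ attains its minimum.

\item Products of elements of $A$ enter our arguments only through (M5). So the same proof gives the version for vector lattices announced in \cite[Rem.~8.1(2)]{BCM22a}, with Yosida duality in the role of Theorem~\ref{thm:gelfand}. There (M5) is replaced by
\[
\Box(\lambda a)=\lambda\Box a+(1-\lambda)\Box0\ \ (\lambda\ge0)\quad\text{and}\quad\Box0\wedge(1-\Box a)^+=0.
\]
These identities hold for $\Box_R$, as one checks at each point. Apart from that, only the first paragraph of the proof of Theorem~\ref{thm:rep} changes. If $\mu(0)=0$, the first identity, together with (M1), (M2), and (M4), gives \eqref{eq:mu}. If $\mu(0)\ne0$, the second gives $\mu\ge1$. By (M2), the function $\lambda\mapsto\mu(\lambda)$ is affine, so it is then constant with value $\mu(1)=1$. As $\mu$ preserves order and each element lies between two constants, $\mu$ is constantly $1$.
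\end{enumerate}
\end{remark}

\begin{thebibliography}{99}

\bibitem{BBH15}
G.~Bezhanishvili, N.~Bezhanishvili, and J.~Harding, \emph{Modal compact Hausdorff spaces}, J. Logic Comput. \textbf{25} (2015), no.~1, 1--35.

\bibitem{BCM22a}
G.~Bezhanishvili, L.~Carai, and P.~J. Morandi, \emph{Modal operators on rings of continuous functions}, J. Symb. Log. \textbf{87} (2022). Numbering follows arXiv:1909.06912.

\bibitem{BCM22b}
G.~Bezhanishvili, L.~Carai, and P.~J. Morandi, \emph{The Vietoris functor and modal operators on rings of continuous functions}, Ann. Pure Appl. Logic \textbf{173} (2022); arXiv:2010.16352.

\bibitem{BMO13}
G.~Bezhanishvili, P.~J. Morandi, and B.~Olberding, \emph{Bounded Archimedean $\ell$-algebras and Gelfand-Neumark-Stone duality}, Theory Appl. Categ. \textbf{28} (2013), 435--475.

\bibitem{Esa74}
L.~L. Esakia, \emph{Topological Kripke models}, Dokl. Akad. Nauk SSSR \textbf{214} (1974), 298--301.

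\bibitem{GN43}
I.~Gelfand and M.~Neumark, \emph{On the imbedding of normed rings into the ring of operators in Hilbert space}, Mat. Sbornik N.S. \textbf{12(54)} (1943), 197--213.

\bibitem{Gol76}
R.~I. Goldblatt, \emph{Metamathematics of modal logic}, Rep. Math. Logic (1976), no.~6, 41--77.

\bibitem{HT13}
G.~Hansoul and B.~Teheux, \emph{Extending {\L}ukasiewicz logics with a modality: algebraic approach to relational semantics}, Studia Logica \textbf{101} (2013), 505--545.

\bibitem{HN18}
D.~Hofmann and P.~Nora, \emph{Enriched Stone-type dualities}, Adv. Math. \textbf{330} (2018), 307--360.

\bibitem{JP26}
F.~Jankovec and W.~Poiger, \emph{Pointed modal Abelian logic, algebraically}, arXiv:2606.31882, 2026.

\bibitem{JT51}
B.~J\'onsson and A.~Tarski, \emph{Boolean algebras with operators. I}, Amer. J. Math. \textbf{73} (1951), 891--939.

\bibitem{Kak41}
S.~Kakutani, \emph{Concrete representation of abstract $(M)$-spaces}, Ann. of Math. (2) \textbf{42} (1941), 994--1024.

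\bibitem{KM97}
V.~N. Kolokoltsov and V.~P. Maslov, \emph{Idempotent analysis and its applications}, Kluwer, Dordrecht, 1997.

\bibitem{Rad97}
T.~Radul, \emph{A functional representation of the hyperspace monad}, Comment. Math. Univ. Carolin. \textbf{38} (1997), no.~1, 165--168.

\bibitem{Sha92}
L.~B. Shapiro, \emph{On function extension operators and normal functors} (Russian), Vestnik Moskov. Univ. Ser. I Mat. Mekh. (1992), no.~1.

\bibitem{Sto40}
M.~H. Stone, \emph{A general theory of spectra. I}, Proc. Nat. Acad. Sci. U.S.A. \textbf{26} (1940), 280--283.

\bibitem{Sto48}
M.~H. Stone, \emph{The generalized Weierstrass approximation theorem}, Math. Mag. \textbf{21} (1948), 167--184, 237--254.

\end{thebibliography}

\end{document}
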